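\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\title{A short proof of the averaging theorem for Hamilton-Jacobi equations with a large Hamiltonian drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kumagai proved that the solutions of a convex Hamilton-Jacobi equation with a large planar Hamiltonian drift converge uniformly to a solution of a system of ordinary differential equations on a graph. We give a short proof of this theorem. Compactness comes from the maxima and minima of the solutions over level curves, one formula supplies the correctors both on the edges and at the vertex, and the limit is unique by convexity in one variable. No estimate of the periods of the flow and no construction of solutions on the graph is needed.

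\textit{Key Words and Phrases.} Singular perturbation, Hamilton-Jacobi equations, Averaging, Graphs.

2020 \textit{Mathematics Subject Classification Numbers.} 35B40, 49L25.
\end{abstract}

\section{Introduction}

This paper concerns the limit, as $\ep \to 0+$, of the solution $u^\ep$ of the Dirichlet problem
\begin{equation} \label{epHJ} \tag{$\mathrm{HJ}^\ep$}
\begin{cases}
\lambda u^\ep - \dfrac{b \cdot Du^\ep}{\ep} + G(x, Du^\ep) = 0 & \text{ in } \Omega, \\
u^\ep = g^\ep & \text{ on } \partial \Omega.
\end{cases}
\end{equation}
The constant $\lambda$ is positive, $G$ is convex and coercive in its second variable, and $b = (H_{x_2}, -H_{x_1})$, where $H : \R^2 \to \R$ is a double-well Hamiltonian with a saddle at the origin. The domain $\Omega$ is a neighborhood of the figure eight $\{H = 0\}$, bounded by three level curves of $H$. Collapsing each level curve to a point turns $\Omega$ into a graph with one vertex and three edges.

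Problem \eqref{epHJ} describes the optimal control of the system $\dot X = b(X)/\ep + \alpha$. Its stochastic counterpart, with noise in place of the control $\alpha$, was studied by Freidlin-Wentzell \cite{FW} and, by pde methods, by Ishii-Souganidis \cite{IS}. Kumagai \cite[Theorem 3.5]{Ku1} proved that $u^\ep$ converges uniformly to a continuous function on the graph which solves an averaged equation on each edge.

Most of the work in \cite{Ku1} goes into the vertex. The upper half relaxed-limit of $u^\ep$ is estimated there by splicing trajectories that cross the figure eight. The lower one is estimated by means of a corrector built from exit times and cut-off functions, the asymptotics of the minimum of the averaged Hamiltonian, and maximal subsolutions on the edges. The same scheme was extended to degenerate saddles in \cite{Ku2}. Ishii-Kumagai \cite{IK} also allow boundary layers and a class of nonconvex $G$; their proof again rests on estimates of the periods, on the asymptotics just mentioned, and on Perron's method on the graph. We do not treat these extensions.

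Here we prove the theorem of \cite{Ku1} in full (Theorem \ref{main}), using four observations.
\begin{itemize}
\item[(a)] The maximum and the \emph{minimum} of $u^\ep$ over a level curve are both H\"older continuous in the level, uniformly in $\ep$ and up to the vertex. This gives uniformly convergent subsequences at once, and no trajectory has to cross the figure eight.
\item[(b)] A corrector has to satisfy its inequality only \emph{on} the level curve at which we test. One time average does this for periodic orbits and for the figure eight alike.
\item[(c)] The upper bound at the vertex can be read off from \eqref{epHJ} at a single point, at distance $O(\ep)$ from the saddle.
\item[(d)] If two subsequential limits differ, then convexity forces the smaller one to have a strict local minimum at the vertex, which (b) and (c) exclude.
\end{itemize}

Several ingredients are borrowed. The transversal vector fields in (a), with the bound on their travel times, come from \cite[Section 5]{Ku1}. The oscillation bound \eqref{osc} and the idea of following these fields backward appear in \cite[Section 6]{IK}. In (b) we use the perturbed test function method of Evans \cite{E}, as \cite{Ku1} does, and the classical fact of ergodic theory that a function differs from its time averages by a derivative along the flow. The corrector near the figure eight and the bound in (c) correspond to \cite[Lemmas 6.1 and 6.7]{Ku1}, where they are proved differently. Our conditions at the vertex are akin to the flux-limited conditions of Imbert-Monneau \cite{IM}. Apart from the basic properties of viscosity solutions \cite{BCD}, the only result we quote is the classical Lemma \ref{transport}.

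Section 2 fixes the setting and constructs the correctors. In Section 3 we introduce the limiting problem, state the theorem, and deduce it from three propositions by the argument (d). These propositions correspond to (a), (b), and (c), and are proved in Sections 4, 5, and 6.

\subsection*{Notation}

The index $i$ ranges over $\{1,2,3\}$ unless stated otherwise, $B_r$ is the open disc of radius $r$ about the origin, and $c \vee d = \max\{c, d\}$.

\section{Preliminaries}

\subsection{The domain $\Omega$}

The geometric setting is that of \cite[Section 2.1]{Ku1}.
\begin{itemize}
\item[(H1)] $H \in C^2(\R^2)$, and $H(x) \to \infty$ as $|x| \to \infty$.
\item[(H2)] The critical points of $H$ are three distinct points $z_1$, $z_2 = 0$, and $z_3$.
\item[(H3)] $H(x) = x_2^2 - x_1^2$ on $\ol B_\kappa$ for some $\kappa > 0$.
\end{itemize}
As there, $H$ has the double-well shape: the set $\{H < 0\}$ has two components $D_1 \ni z_1$ and $D_3 \ni z_3$, which contain $(-\kappa, 0)$ and $(\kappa, 0)$, respectively. Fix $h_2 > 0$ and $h_i \in (H(z_i), 0)$ for $i \in \{1, 3\}$, and let $J_i$ be the open interval with endpoints $0$ and $h_i$. We put
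\begin{gather*}
\Omega_2 = \{ x \in \R^2 \mid H(x) \in J_2 \}, \qquad
\Omega_i = \{ x \in D_i \mid H(x) \in J_i \} \quad \text{for } i \in \{1, 3\}, \\
\Gamma = \{H = 0\}, \qquad \Omega = \Gamma \cup \Omega_1 \cup \Omega_2 \cup \Omega_3, \qquad
c_i(h) = \{ x \in \ol\Omega_i \mid H(x) = h \}.
\end{gather*}
The boundary of $\Omega$ consists of the loops $\partial_i \Omega = c_i(h_i)$. The three sets $\ol\Omega_i$ cover $\ol\Omega$, and each contains the origin. Since the origin is the only critical point in $\ol\Omega$, and $|DH(x)| = 2|x|$ near it, there is $c_0 > 0$ such that
\begin{equation} \label{DH}
|DH| \geq c_0 \sqrt{|H|} \quad \text{ on } \ol\Omega.
\end{equation}

Let $X(t, x)$ be the flow of $b$. It is of class $C^1$ and preserves $H$. For $h \in J_i$, the loop $c_i(h)$ is a periodic orbit, whose minimal period is denoted by $T_i(h)$. The figure eight $\Gamma$ consists of the origin and two orbits that tend to the origin as $t \to \pm\infty$. By a \emph{level curve} we mean either $\Gamma$ or a loop $c_i(h)$ with $h \in J_i$. The mean of $f \in C(\ol\Omega)$ over a level curve is defined by
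\begin{equation*}
\langle f \rangle_{c_i(h)} = \frac{1}{T_i(h)} \int_0^{T_i(h)} f(X(t, x)) \, dt \quad (x \in c_i(h)),
\qquad \langle f \rangle_\Gamma = f(0).
\end{equation*}

\begin{lem} \label{corrector}
Let $K$ be a level curve, $f \in C(\ol\Omega)$, and $\eta > 0$. Then there is $\psi \in C^1(\R^2)$ such that
\begin{equation*}
|f - b \cdot D\psi - \langle f \rangle_K| < \eta \quad \text{ on } K.
\end{equation*}
\end{lem}

\begin{proof}
By uniform approximation we may assume that $f \in C^1(\R^2)$. For $S > 0$, set
\begin{equation*}
\psi(x) = -\int_0^S \Big( 1 - \frac{t}{S} \Big) f(X(t, x)) \, dt.
\end{equation*}
Since $b(x) \cdot D_x [f(X(t, x))] = \partial_t [f(X(t, x))]$, integration by parts gives
\begin{equation*}
f(x) - b(x) \cdot D\psi(x) = \frac{1}{S} \int_0^S f(X(t, x)) \, dt.
\end{equation*}
As $S \to \infty$, the right-hand side tends to $\langle f \rangle_K$ uniformly on $K$. This is clear for a periodic orbit. It holds for $K = \Gamma$ because, for every $r > 0$, each of the three orbits in $\Gamma$ spends only a finite total time outside $B_r$. It remains to take $S$ large.
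\end{proof}

\subsection{Viscosity solutions of \eqref{epHJ}}

We make two assumptions.
\begin{itemize}
\item[(A1)] $G \in C(\ol\Omega \times \R^2)$, $G(x, \cdot)$ is convex for each $x$, and $G(x, p) \to \infty$ uniformly in $x$ as $|p| \to \infty$.
\item[(A2)] For all small $\ep > 0$, $u^\ep \in C(\ol\Omega)$ solves the equation in \eqref{epHJ} in the viscosity sense and equals $g^\ep$ on $\partial\Omega$. There are constants $d_i$ such that $g^\ep \to d_i$ uniformly on $\partial_i\Omega$ as $\ep \to 0+$.
\end{itemize}
These hold in the setting of \cite[Theorem 3.5]{Ku1}, whose hypotheses are labeled (G1)--(G6). Indeed, (A1) consists of (G1), (G3), and (G4). That theorem is a statement about the solution $u^\ep \in C(\ol\Omega)$ of \eqref{epHJ}, and (G6) requires both half relaxed-limits of $u^\ep$ to equal $d_i$ on $\partial_i\Omega$, which gives (A2). The remaining conditions (G2) and (G5) ensure that this solution exists and is unique. We do not need them, since our argument applies to any family of solutions as in (A2).

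By (A1), there are $\nu, M > 0$ such that
\begin{equation} \label{coercive}
G(x, p) \geq \nu |p| - M \quad \text{ for all } (x, p) \in \ol\Omega \times \R^2.
\end{equation}
Testing with constants at the maximum and minimum points of $u^\ep$, we find that $|u^\ep| \leq \max |g^\ep| \vee \lambda^{-1} \max |G(\cdot, 0)|$. Thus the functions $u^\ep$ are uniformly bounded for small $\ep$, and there is $C_0 > 0$, independent of $\ep$, such that
\begin{equation} \label{sub}
-\frac{b \cdot Du^\ep}{\ep} + \nu |Du^\ep| \leq C_0 \quad \text{ in } \Omega
\end{equation}
in the viscosity sense. We integrate this inequality by means of the following result of Crandall-Lions \cite[Theorem I.14]{CL}.

\begin{lem} \label{transport}
Let $U \subset \R^2$ be open, $V \in C^1(U; \R^2)$, and $C \in \R$. Let $w \in C(U)$ satisfy $-V \cdot Dw \leq C$ in $U$ in the viscosity sense. If $Y : [0, t] \to U$ solves $\dot Y = V(Y)$, then $w(Y(0)) \leq w(Y(t)) + Ct$.
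\end{lem}

\section{Main result}

\subsection{The limiting problem}

The equation on the edge $J_i$ is
\begin{equation} \label{limHJ} \tag{$\mathrm{HJ}_i$}
\lambda u + \ol G_i(h, u') = 0 \quad \text{ in } J_i,
\end{equation}
where
\begin{equation*}
\ol G_i(h, q) = \big\langle G(\cdot, qDH) \big\rangle_{c_i(h)} \quad \text{ for } (h, q) \in J_i \times \R.
\end{equation*}
This function is convex in $q$. We also set $\ol G_i(0, q) = \langle G(\cdot, qDH) \rangle_\Gamma = G(0, 0)$.

\begin{lem} \label{Gbar}
The function $\ol G_i$ is continuous on $(J_i \cup \{0\}) \times \R$.
\end{lem}

\begin{proof}
Fix $(h, q)$ and $\eta > 0$. Apply Lemma \ref{corrector} to $f = G(\cdot, qDH)$, with $K = c_i(h)$ if $h \neq 0$ and $K = \Gamma$ if $h = 0$. By continuity and compactness,
\begin{equation*}
|G(\cdot, rDH) - b \cdot D\psi - \ol G_i(h, q)| < \eta \quad \text{ on } c_i(k)
\end{equation*}
for all $(k, r) \in J_i \times \R$ near $(h, q)$. The mean of $b \cdot D\psi$ over a periodic orbit is zero, and so $|\ol G_i(k, r) - \ol G_i(h, q)| < \eta$.
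\end{proof}

We need the usual comparison principle in the following form.

\begin{lem} \label{comparison}
Let $u, v \in C(\bar J_i)$ be viscosity solutions of \eqref{limHJ} that are locally Lipschitz continuous in $J_i$ and agree at $h_i$. If $h \in \bar J_i$ and $k$ lies between $h$ and $h_i$, then
\begin{equation*}
(u - v)(k) \leq (u - v)(h) \vee 0.
\end{equation*}
\end{lem}

\begin{proof}
Otherwise $u - v$ has a positive local maximum at some $a \in J_i$. Maximize $u(s) - v(t) - n(s - t)^2 - (s - a)^2$ over a small closed square centered at $(a, a)$. As $n \to \infty$, the maximum points $(s_n, t_n)$ tend to $(a, a)$. The slopes $2n(s_n - t_n)$ are bounded by a local Lipschitz constant of $v$, and so have a limit point $q$. The viscosity inequalities and Lemma \ref{Gbar} give $\lambda u(a) + \ol G_i(a, q) \leq 0 \leq \lambda v(a) + \ol G_i(a, q)$, contrary to $u(a) > v(a)$.
\end{proof}

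\subsection{Main result}

\begin{thm} \label{main}
Assume {\rm (H1)--(H3)}, {\rm (A1)}, and {\rm (A2)}. Then there are viscosity solutions $u_i \in C(\bar J_i)$ of \eqref{limHJ}, with $u_1(0) = u_2(0) = u_3(0)$ and $u_i(h_i) = d_i$, such that, as $\ep \to 0+$,
\begin{equation*}
u^\ep \to u_i \circ H \quad \text{ uniformly on } \ol\Omega_i \text{ for all } i \in \{1, 2, 3\}.
\end{equation*}
In particular, $u^\ep$ converges uniformly on $\ol\Omega$.
\end{thm}

Let $\mathcal C$ be the set of $u \in C(\ol\Omega)$ such that, for each $i$, we have $u = u_i \circ H$ on $\ol\Omega_i$ for some $u_i \in C(\bar J_i)$ that is locally Lipschitz continuous in $J_i$ and satisfies $u_i(h_i) = d_i$. Since $0 \in \ol\Omega_i$, such a function satisfies $u_i(0) = u(0)$ for all $i$. We call $u \in \mathcal C$ a \emph{limit function} if $u^{\ep_n} \to u$ uniformly on $\ol\Omega$ for some sequence $\ep_n \to 0+$.

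The theorem follows from three propositions.

\begin{prop} \label{compact}
Every sequence $\ep_n \to 0+$ has a subsequence along which $u^{\ep_n}$ converges uniformly on $\ol\Omega$ to an element of $\mathcal C$.
\end{prop}

\begin{prop} \label{test}
Let $u$ be a limit function.
\begin{itemize}
\item[\rm (i)] Each $u_i$ is a viscosity solution of \eqref{limHJ}.
\item[\rm (ii)] If $u > u(0)$ on $U \setminus \Gamma$ for some neighborhood $U$ of $\Gamma$, then $\lambda u(0) + G(0, 0) \geq 0$.
\end{itemize}
\end{prop}

\begin{prop} \label{saddle}
Every limit function $u$ satisfies $\lambda u(0) + G(0, 0) \leq 0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{compact} and \ref{test} (i), it is enough to show that any two limit functions $u$ and $v$ coincide. By Lemma \ref{comparison} with $h = 0$, this is so if $u(0) = v(0)$.

Suppose then that $u(0) > v(0)$. Proposition \ref{saddle}, applied to $u$, gives
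\begin{equation} \label{strict}
\lambda v(0) + G(0, 0) < 0.
\end{equation}
By Lemma \ref{Gbar}, there is $\delta \in (0, \min_i |h_i|)$ such that, for all $i$,
\begin{equation*}
u_i(h) > v_i(h) \quad \text{and} \quad \lambda v_i(h) + \ol G_i(h, 0) < 0 \qquad \text{for } h \in J_i \cap (-\delta, \delta).
\end{equation*}

Consider the edge $J_2$. Lemma \ref{comparison} shows that $u_2 - v_2$ is nonincreasing on $(0, \delta)$. Hence, at almost every $h \in (0, \delta)$, both functions are differentiable, both satisfy their equation in the classical sense, and $u_2'(h) \leq v_2'(h)$. For such $h$, the set
\begin{equation*}
\{ q \in \R \mid \lambda v_2(h) + \ol G_2(h, q) < 0 \}
\end{equation*}
is an interval, by convexity. It contains $0$, it contains $u_2'(h)$ because $v_2(h) < u_2(h)$, and it does not contain $v_2'(h)$. Thus $v_2'(h)$ lies to the right of this interval, and $v_2'(h) > 0$. It follows that $v_2 > v(0)$ on $(0, \delta)$.

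The same argument, with $h$ replaced by $-h$, shows that $v_1, v_3 > v(0)$ on $(-\delta, 0)$. So $v > v(0)$ on $\{0 < |H| < \delta\}$, and Proposition \ref{test} (ii) contradicts \eqref{strict}.
\end{proof}

The proof also identifies the limit: it is the only element of $\mathcal C$ that has the properties stated in Propositions \ref{test} and \ref{saddle}.

\section{Proof of Proposition \ref{compact}}

Fix $i$ and set
\begin{equation*}
m_\ep^+(h) = \max_{c_i(h)} u^\ep, \qquad m_\ep^-(h) = \min_{c_i(h)} u^\ep \qquad \text{for } h \in J_i.
\end{equation*}
For $\sigma \in \{-1, 0, 1\}$, the vector field
\begin{equation*}
V_\sigma = \frac{b}{\ep} + \sigma \nu \frac{DH}{|DH|}
\end{equation*}
is of class $C^1$ in $\Omega_i$, and \eqref{sub} implies that $-V_\sigma \cdot Du^\ep \leq C_0$ there. Thus Lemma \ref{transport} applies to its integral curves.

The flow of $V_0$ carries any point of $c_i(h)$ to any other in time at most $\ep T_i(h)$. Therefore
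\begin{equation} \label{osc}
0 \leq m_\ep^+(h) - m_\ep^-(h) \leq C_0 \ep T_i(h) \quad \text{ for all } h \in J_i.
\end{equation}

Next, let $h, k \in J_i$ be distinct, and let $\sigma$ be the sign of $k - h$. Along an integral curve $Y$ of $V_\sigma$ we have $\frac{d}{dt} H(Y) = \sigma \nu |DH(Y)|$. By \eqref{DH}, $\sqrt{|H(Y)|}$ therefore varies monotonically, with speed at least $\nu c_0/2$. The part of $\Omega_i$ between $c_i(h)$ and $c_i(k)$, these loops included, is compact. Hence every point of $c_i(h)$ is the initial point, and every point of $c_i(k)$ is the final point, of an integral curve that runs from $c_i(h)$ to $c_i(k)$ in time at most
\begin{equation*}
\tau = \frac{2}{\nu c_0} \Big| \sqrt{|h|} - \sqrt{|k|} \Big|.
\end{equation*}
Apply Lemma \ref{transport} to the curve that \emph{starts} at a maximum point of $u^\ep$ on $c_i(h)$, and to the curve that \emph{ends} at a minimum point of $u^\ep$ on $c_i(k)$. We obtain, respectively,
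\begin{equation*}
m_\ep^+(h) \leq m_\ep^+(k) + C_0 \tau \quad \text{ and } \quad m_\ep^-(h) \leq m_\ep^-(k) + C_0 \tau.
\end{equation*}
Since $h$ and $k$ may be interchanged,
\begin{equation} \label{holder}
|m_\ep^\pm(h) - m_\ep^\pm(k)| \leq \frac{2C_0}{\nu c_0} \Big| \sqrt{|h|} - \sqrt{|k|} \Big| \quad \text{ for all } h, k \in J_i.
\end{equation}

So the functions $m_\ep^\pm$ extend to a bounded, equi-continuous family on $\bar J_i$. By the Arzel\`a-Ascoli theorem, they converge uniformly along a subsequence of $\{\ep_n\}$, which we take to be the same for all $i$. By \eqref{osc}, used for each fixed $h$, the functions $m_\ep^+$ and $m_\ep^-$ have the same limit $u_i \in C(\bar J_i)$, and by \eqref{holder} this limit is locally Lipschitz continuous in $J_i$. As $u^\ep$ is continuous on $\ol\Omega_i$, we have, along the subsequence,
\begin{equation*}
\max_{\ol\Omega_i} |u^\ep - u_i \circ H| = \sup_{\Omega_i} |u^\ep - u_i \circ H|
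\leq \max_{\pm} \, \sup_{J_i} |m_\ep^\pm - u_i| \to 0.
\end{equation*}
The sets $\ol\Omega_i$ cover $\ol\Omega$, so the subsequence converges uniformly on $\ol\Omega$. Finally, (A2) gives $u_i(h_i) = d_i$, and the limit belongs to $\mathcal C$. \qed

\section{Proof of Proposition \ref{test}}

Let $u^{\ep_n} \to u$ uniformly. Let $K$ be a level curve, $N \subset \Omega$ a compact neighborhood of $K$, and $\phi = \varphi \circ H$ with $\varphi \in C^1(\R)$. Suppose that $K$ is exactly the set of minimum points of $u - \phi$ over $N$. We claim that
\begin{equation} \label{claim}
\lambda u|_K + \big\langle G(\cdot, D\phi) \big\rangle_K \geq 0,
\end{equation}
where $u|_K$ is the constant value of $u$ on $K$.

Fix $\eta > 0$, and let $\psi$ be given by Lemma \ref{corrector} for $f = G(\cdot, D\phi)$. Let $x_n$ minimize $u^{\ep_n} - \phi - \ep_n \psi$ over $N$. Along a subsequence, $x_n$ tends to a minimum point $\hat x \in K$ of $u - \phi$, and so lies in the interior of $N$ for large $n$. Since $b \cdot D\phi = 0$, the supersolution inequality reads
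\begin{equation*}
\lambda u^{\ep_n}(x_n) - b(x_n) \cdot D\psi(x_n) + G\big(x_n, D\phi(x_n) + \ep_n D\psi(x_n)\big) \geq 0.
\end{equation*}
In the limit we get
\begin{equation*}
0 \leq \lambda u(\hat x) - b(\hat x) \cdot D\psi(\hat x) + f(\hat x) \leq \lambda u|_K + \langle f \rangle_K + \eta,
\end{equation*}
and \eqref{claim} follows. If instead $K$ is the set of maximum points, the same argument, with the subsolution inequality, gives the reverse of \eqref{claim}.

For (i), let $u_i - \varphi$ have a strict local minimum or maximum at $h \in J_i$, and take $K = c_i(h)$. The mean in \eqref{claim} is then $\ol G_i(h, \varphi'(h))$, and we obtain the two viscosity inequalities. For (ii), take $K = \Gamma$ and $\varphi = 0$. The mean is then $G(0, 0)$. \qed

\section{Proof of Proposition \ref{saddle}}

Let $u^{\ep_n} \to u$ uniformly. Near the saddle the drift $b/\ep$ takes any prescribed value, and we evaluate the equation where it nearly cancels a subgradient of $G(0, \cdot)$ at $p = 0$.

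Choose $\xi \in \R^2$ so that $G(0, p) \geq G(0, 0) + \xi \cdot p$ for all $p$, and fix $\theta \in (0, 1)$. By \eqref{coercive},
\begin{equation} \label{F}
F(p) := G(0, p) - \theta \xi \cdot p \geq \theta G(0, 0) + (1 - \theta)(\nu |p| - M).
\end{equation}
By (H3), $b(x) = 2(x_2, x_1)$ near the origin. Hence the points $y_n = \frac12 \ep_n \theta (\xi_2, \xi_1)$ satisfy $b(y_n) = \ep_n \theta \xi$ for large $n$. Let $x_n$ be a maximum point over $\ol\Omega$ of $u^{\ep_n}(x) - a_n |x - y_n|^2$, where $a_n$ is so large that $|x_n - y_n| \leq \ep_n^2$. Then $x_n \to 0$ and $b(x_n)/\ep_n \to \theta \xi$. For large $n$, the subsolution inequality at $x_n$ implies that
\begin{equation} \label{Fn}
\lambda u^{\ep_n}(x_n) + \inf_{\R^2} F_n \leq 0, \quad \text{ where } \quad F_n(p) = G(x_n, p) - \frac{b(x_n) \cdot p}{\ep_n}.
\end{equation}

The functions $F_n$ are convex and converge to $F$ locally uniformly. By \eqref{F}, there is $R > 0$ such that $F > F(0)$ on $\partial B_R$. For large $n$ we also have $F_n > F_n(0)$ on $\partial B_R$, and so, by convexity,
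\begin{equation*}
\inf_{\R^2} F_n = \min_{\ol B_R} F_n \to \min_{\ol B_R} F \geq \theta G(0, 0) - (1 - \theta) M.
\end{equation*}
Thus \eqref{Fn} yields $\lambda u(0) + \theta G(0, 0) - (1 - \theta) M \leq 0$. Letting $\theta \to 1$ finishes the proof. \qed

\end{document}
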